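\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\B}{\mathsf B}
\newcommand{\Sy}{\mathsf S}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Invariant theory of quantum hom-spaces at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three Hecke operators $R,S,T$ with the same parameter $q$ determine a map of quantum hom-spaces $\mu^*:\M_{TS}\to\M_{TR}\ot\M_{RS}$. Ph\`ung H\^o Hai found its image and its kernel in characteristic zero, for $q$ not a root of unity. We extend these two fundamental theorems to arbitrary fields and to roots of unity $q\ne-1$, for $S$ and $T$ with trivial source. Let $e$ be the quantum characteristic. For $R$ of type $(r|1)$ we find generators of the coinvariants for every $e$, and show that the theorems hold for all $S,T$ exactly when $e>r+1$. For $R$ of arbitrary type $(r|s)$ we prove them when $S$ or $T$ has rank at most $e+r-s$. In particular, in characteristic $p>2$ the symmetric groups yield all endomorphisms of the tensor powers of the natural $GL(m|1)$-module if and only if $p>m+1$. This answers, for $GL(m|1)$, a question of Coulembier, Etingof, Kleshchev and Ostrik.
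\end{abstract}
\maketitle
\setcounter{section}{-1}

\section*{Introduction}

Multiply an $m\times t$ matrix by a $t\times n$ matrix. The entries of the product generate all $GL(t)$-invariant polynomials on pairs of such matrices, and their relations are generated by the minors of size $t+1$. Neither statement depends on the characteristic \cite{DP}. Both remain true for the standard quantum general linear groups, at every value of the parameter \cite{GL,GLR}.

Ph\`ung H\^o Hai \cite{H} replaced the three integers by three Hecke operators $T,R,S$, and the product of matrices by an algebra map
\[
\mu^*:\M_{TS}\longrightarrow\M_{TR}\ot\M_{RS}.
\]
For a Hecke symmetry $R$ of birank $(r,s)$ he proved the following \cite[Theorem 5.1]{H}.
\begin{enumerate}
\item The image of $\mu^*$ is the algebra of coinvariants of the quantum group of $R$.
\item The kernel of $\mu^*$ is the sum of the components of $\M_{TS}$ indexed by partitions with $\lam_{r+1}>s$.
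\end{enumerate}
He assumes characteristic zero and excludes roots of unity other than $1$, because his proof needs the Hecke algebras to be semisimple. The later results for quantum supergroups in \cite{LZZ,Z} also concern a generic parameter. Skryabin \cite{Sk1,Sk2} extended the Koszul property and the Poincar\'e series of $\M_{TS}$ to roots of unity, under conditions on the tensor powers which we also adopt.

For the fundamental theorems a new difficulty arises in the super case. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that in characteristic $p>2$ the first theorem fails for $GL(r|s)$ when $rs\neq0$ and $p\le r+s$. They proved it for $GL(1|1)$ and asked whether it holds whenever $p>r+s$.

In this paper the field is arbitrary and $q\ne-1$. Let $e$ be the quantum characteristic, let $R$ be of type $(r|s)$, and let $S$ and $T$ have trivial source. These terms are explained in Section~\ref{sec0}. We prove both fundamental theorems (Theorem~\ref{main}) in each of the following cases:
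\begin{enumerate}
\item[(a)] $s=0$;
\item[(b)] $s=1$ and $e>r+1$;
\item[(c)] one of $S,T$ has rank at most $e+r-s$.
\end{enumerate}
For $e=\infty$ condition (c) and the conditions on sources are automatic, so the theorem of \cite{H} is included. Case (a) amounts to the known theorem for standard quantum groups. The new cases are (b) and (c). For $s=1$ and standard $S,T$, one of them is also necessary (Proposition~\ref{sharp}). When both fail we still obtain generators of the coinvariants: one has to add the minors of size $k>r$, divided by $[k-r]!$ (Theorem~\ref{filt}).

The proof replaces semisimplicity by a count of highest weight vectors. Its main step, Lemma~\ref{key}, holds for all $r$, $s$ and $e$. It says that a highest weight coinvariant is determined by its restriction to block diagonal matrices. This bounds the coinvariants from above, and products of minors, used as in \cite{DP}, attain the bound. The idea of dividing an antisymmetrizer comes from \cite[Theorem E]{CEKO}, which treats $GL(2|1)$ in degree $5$ and characteristic $3$. To express the divided minors through $\mu^*$ we use a variant of Murphy's residue idempotents.

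One would like to have the condition $e>r+s$ for all types, without a bound on the ranks. We do not prove this. The question of \cite{CEKO} is settled here when $r$ or $s$ equals $1$, and remains open for $r,s\ge2$.

\section{Preliminaries}\label{sec0}

\subsection{The parameter}
Let $\K$ be a field and $q\in\K^\times$, $q\neq-1$. Put $[n]=1+q^{-1}+\dots+q^{1-n}$ and $[n]!=[1]\cdots[n]$. The quantum characteristic $e\ge3$ is the least $n>0$ with $[n]=0$, or $\infty$ if there is none. Our assertions can be checked after a field extension, so we assume $q=v^2$ with $v\in\K$. We write $\lam'$ for the conjugate of a partition $\lam$, and $\Gamma_{r,s}$ for the set of partitions with $\lam_{r+1}\le s$.

\subsection{Hecke algebras}
The Hecke algebra $\Hh_n$ has generators $T_i$ with $(T_i-q)(T_i+1)=0$ and the usual basis $T_w$. The element
\[
Y_n=\sum_w(-q)^{-l(w)}T_w
\]
satisfies $T_iY_n=Y_nT_i=-Y_n$ and acts on the sign module by $[n]!$. For compositions $\alpha,\beta$ of total size $n$, let $M(\alpha|\beta)$ be the module induced from the character of $\Hh_\alpha\ot\Hh_\beta$ that is trivial on the first factor and the sign on the second. We write $X\prec Y$ if $X$ is a direct summand of a finite sum of copies of $Y$.

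\subsection{Hecke operators}
A Hecke operator $R$ on $V$ makes $V^{\ot n}$ a left and $V^{*\ot n}$ a right $\Hh_n$-module. The standard operator $R_{r|s}$ acts on a space with basis $x_1,\dots,x_{r+s}$ by
\begin{equation}\label{std}
x_i\ot x_j\longmapsto
\begin{cases}
v\,x_j\ot x_i& i<j,\\
v\,x_j\ot x_i+(q-1)\,x_i\ot x_j& i>j,\\
q\,x_i\ot x_i& i=j\le r,\\
-x_i\ot x_i& i=j>r.
\end{cases}
\end{equation}
Its matrix is symmetric. Its $n$th tensor space is the direct sum of the $M(\alpha|\beta)$, where $\alpha$ has $r$ and $\beta$ has $s$ nonnegative entries. We put $R_N=R_{N|0}$.

We say that $R$ is of \emph{type} $(r|s)$ if, for every $n$, the module $V^{\ot n}$ has the same indecomposable summands as the tensor space of $R_{r|s}$. The super flip and the $R$-matrix of the quantum supergroup $GL_q(r|s)$ are examples.

Following \cite{Sk1}, an operator $S$ on $U$ has \emph{one-dimensional source} if every indecomposable summand of every $U^{\ot n}$ is a summand of some $M(\alpha|\beta)$. It has \emph{trivial source} if $\beta$ can always be taken empty. In that case $U^{\ot n}\prec(\K^N)^{\ot n}$ for $N\geq n$, where $\K^N$ carries $R_N$. The least $N$ that works for all $n$ is the \emph{rank} of $S$; it may be $\infty$.

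If $e=\infty$, every Hecke operator has trivial source, and its type is its birank (see \cite[Section 1]{Sk2}).

\subsection{Lifting}\label{lift}
Let $\Oo=\K[[\mathbf v-v]]$, where $\mathbf v$ is an indeterminate, and let $\Hh_{n,\Oo}$ be the Hecke algebra with parameter $\mathbf q=\mathbf v^2$. Over the fraction field, which we call the generic fibre, it is split semisimple with simple modules $S^\lam$.

The modules $M(\alpha|\beta)$ are defined over $\Oo$, and all homomorphisms between them lift to $\Oo$ \cite[Lemma 2.1]{Sk2}. Since $\Oo$ is complete, their direct summands lift too, uniquely up to isomorphism. By Pieri's rule, the generic tensor space of $R_{r|s}$ contains $S^\lam$ exactly when $\lam\in\Gamma_{r,s}$.

\subsection{Comodules over the standard bialgebras}\label{hw}
Let $\E_N$ be the matrix bialgebra of $R_N$ and $E$ its natural comodule. We write $\Sy^\alpha E$ and $\Lambda^\beta E$ for tensor products of quantum symmetric and exterior powers. A vector is \emph{primitive} if it spans a subcomodule for the Borel quotient. The simple and costandard comodules $L(\lam)\subset\nabla(\lam)$ are indexed by partitions with at most $N$ parts. We use the following standard facts \cite{PW,Do}.
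\begin{enumerate}
\item[(F1)] A comodule with socle $L(\lam)^m$, and with no composition factor of highest weight strictly dominating $\lam$, embeds in $\nabla(\lam)^m$.
\item[(F2)] If $\alpha$ has $r$ entries, the weight of a primitive vector of $\Sy^\alpha E$ has at most $r$ nonzero parts.
\item[(F3)] The comodule $\Lambda^{\lam'}E$ has highest weight $\lam$, with multiplicity one. The space $\Hom(\Lambda^{\lam'}E,\nabla(\lam))$ is spanned by a surjection.
\item[(F4)] The algebra of quantum $N\times N'$ matrices has a bicomodule filtration with factors $\nabla(\lam)\boxtimes\nabla(\lam)$, one for each $\lam$ with at most $\min(N,N')$ parts. Its primitive vectors are the multiples of the products $h_\lam=D_{\lam'_1}D_{\lam'_2}\cdots$, where $D_k$ is the leading principal quantum minor of size $k$.
\end{enumerate}
Here a vector in a bicomodule is called primitive if it is primitive on both sides. Fact (F1) also holds for bicomodules, with pairs of partitions as weights. The dimension of $\nabla(\lam)$ is the multiplicity of $S^\lam$ in the generic fibre of $(\K^N)^{\ot n}$.

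\section{Quantum Hom-Spaces and Coinvariants}\label{sec1}

\subsection{The algebra of coinvariants}
Let $T,R,S$ be Hecke operators on $W,V,U$. The quantum hom-space $\M_{TS}$ is generated by the entries of a matrix $M=(m^i_j)$ subject to $TM_1M_2=M_1M_2S$. Thus
\[
(\M_{TS})_n=W^{*\ot n}\ot_{\Hh_n}U^{\ot n}=\Hom_{\Hh_n}(U^{\ot n},W^{\ot n})^*.
\]
It is a bicomodule algebra over $\E_T=\M_{TT}$ and $\E_S=\M_{SS}$. The map $\mu^*$ sends $m^i_j$ to $\sum_km^i_k\ot m^k_j$. Its image lies in the cotensor product
\[
\B=\B(T,R,S)=\M_{TR}\,\square_{\E_R}\,\M_{RS},
\]
which is a bicomodule subalgebra of $\M_{TR}\ot\M_{RS}$.

We call $\B$ the \emph{algebra of coinvariants}. Whenever $\E_R$ embeds in its Hopf envelope, as it does in \cite{H}, $\B$ is the space of coinvariants of that Hopf algebra used there. The definition by cotensor product does not require $R$ to be closed.

The transpose of $\mu^*:(\M_{TS})_n\to\B_n$ is the composition map
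\begin{equation}\label{comp}
\Hom(V^{\ot n},W^{\ot n})\ot_{\End(V^{\ot n})}\Hom(U^{\ot n},V^{\ot n})
\longrightarrow\Hom(U^{\ot n},W^{\ot n}),
\end{equation}
all homomorphisms being $\Hh_n$-linear.

\subsection{The expected kernel}
Assume that $R$ is of type $(r|s)$ and that $S,T$ have one-dimensional source. By \ref{lift}, the space $(\M_{TS})_n$ is the reduction of a free $\Oo$-module with generic fibre $\bigoplus_{\lam\vdash n}M_\lam$. Here $\dim M_\lam=k_\lam l_\lam$, where $k_\lam$ and $l_\lam$ are the multiplicities of $S^\lam$ in the lifts of $W^{\ot n}$ and $U^{\ot n}$.

Intersect this lattice with $\bigoplus_{\lam\notin\Gamma_{r,s}}M_\lam$, reduce to $\K$, and take the sum over $n$. We denote the result by $I_{r,s}$. Then
\begin{equation}\label{incl}
I_{r,s}\subset\Ker\mu^*,\qquad
\dim(I_{r,s})_n=\sum_{\lam\vdash n,\ \lam\notin\Gamma_{r,s}}k_\lam l_\lam .
\end{equation}
The inclusion holds because both factors of a composition in \eqref{comp} lift to $\Oo$. For $e=\infty$, $I_{r,s}$ is the ideal $I(\langle((s+1)^{r+1})\rangle)$ of \cite{H}.

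The map \eqref{comp} and the space $I_{r,s}$ are additive in the modules $U^{\ot n}$ and $W^{\ot n}$. By Morita equivalence, \eqref{comp} depends on $V^{\ot n}$ only through its set of indecomposable summands. This gives the following reduction.

\begin{lem}\label{red}
To prove $\Img\mu^*=\B$ and $\Ker\mu^*=I_{r,s}$ in degree $n$, one may replace $R$ by $R_{r|s}$. One may also replace $U^{\ot n}$ and $W^{\ot n}$ by sums of modules $M(\alpha|\beta)$, say $X$ and $Z$, such that $U^{\ot n}\prec X$ and $W^{\ot n}\prec Z$. \qed
\end{lem}

\subsection{Divided minors}\label{div}
Let $R=R_{r|s}$. Denote by $\C_k$ the commutant of $\End_{\Hh_k}(V^{\ot k})$ in $\End_\K(V^{\ot k})$. It contains the image of $\Hh_k$. Let $x_a$ run through the monomial basis of $V^{\ot k}$, with dual basis $x^a$. Each $\varphi\in\C_k$ gives a bicomodule map
\[
\Theta_\varphi:W^{*\ot k}\ot U^{\ot k}\to\B_k,\qquad
\xi\ot u\mapsto\sum_a(\xi\ot\varphi x_a)\ot(x^a\ot u).
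\]
For $h,h'\in\Hh_k$ we have
\[
\Theta_{h\varphi h'}(\xi\ot u)=\Theta_\varphi(\xi h\ot h'u),
\qquad \Theta_h(\xi\ot u)=\mu^*(\xi\ot hu).
\]
The product in $\B$ corresponds to the tensor product of the operators $\varphi$.

Define operators on $V^{\ot k}$ by
\[
\eps_k=\begin{cases}Y_k/[k-r]!&\text{if $s=1$ and $k>r$},\\ Y_k&\text{otherwise.}\end{cases}
\]
The quotient is formed over $\Oo$ and then reduced. To see that it is integral, note that $Y_kx_a$ is a unit multiple of $Y_kx_{a'}$, where $a'$ is the increasing rearrangement of $a$. This vanishes if an index $\le r$ is repeated. Otherwise the last $k-r$ indices of $a'$ equal $r+1$. The antisymmetrizer of these places is a right factor of $Y_k$, and it multiplies $x_{a'}$ by $[k-r]!$.

Since endomorphisms lift to $\Oo$, we have $\eps_k\in\C_k$. Also $T_i\eps_k=\eps_kT_i=-\eps_k$, so $\Theta_{\eps_k}$ factors through $\Lambda^kW^*\boxtimes\Lambda^kU$.

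Suppose that $T$ and $S$ are standard, with bases $\xi^i$ of $W^*$ and $u_j$ of $U$. Then $D_k=\xi^1\cdots\xi^k\ot Y_k\,u_1\cdots u_k$. Hence the image of $\Theta_{\eps_k}$ is spanned by the minors of size $k$ of the product matrix, divided by $[k-r]!$ when $s=1$ and $k>r$.

Suppose in addition that both ranks are at least $k$. The tensors $\xi^1\cdots\xi^k$ and $u_1\cdots u_k$ generate free $\Hh_k$-modules of rank one. Therefore
\begin{equation}\label{multi}
\varphi\longmapsto\Theta_\varphi(\xi^1\cdots\xi^k\ot u_1\cdots u_k)
\end{equation}
identifies $\C_k$ with the weight space of $\B_k$ of weight $((1^k),(1^k))$. It identifies the image of $\Hh_k$ with the corresponding weight space of $\Img\mu^*$.

\section{A Filtration of the Algebra of Coinvariants}\label{sec2}

In this section $R=R_{r|s}$, $T=R_N$ and $S=R_{N'}$, with $r\le N\le N'$.

\begin{thm}\label{filt}
Assume that $s\le1$ or $N\le e+r-s$. Then $\B_n$ has a bicomodule filtration with factors $\nabla(\lam)\boxtimes\nabla(\lam)$, one for each partition $\lam\in\Gamma_{r,s}$ of $n$ with at most $N$ parts. It is spanned by the images of the maps
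\[
\psi_\lam=\Theta_{\eps_{\lam'_1}\ot\eps_{\lam'_2}\ot\cdots}
\]
for these $\lam$. In particular, the images of the $\Theta_{\eps_k}$, $k\le N$, generate the algebra $\B$.
\end{thm}

We shall restrict coinvariants to block diagonal matrices. In $\M_{TR}$, set $m^i_j=0$ whenever exactly one of $i,j$ exceeds $r$. One reads from \eqref{std} that the defining relations then become the relations of the two diagonal blocks, together with the condition that the blocks commute. So we get an algebra map
\[
\pi:\M_{TR}\to\M_{R_rR_r}\ot\M_{R_{N-r}R_{0|s}} .
\]
There are similar maps for $\M_{RS}$, $\M_{TS}$ and $\E_R$. They are compatible with $\mu^*$ and with the coactions, since these are matrix products on the generators. Thus they induce an algebra map
\[
\pi:\B\to\B^0\ot\B^1,
\]
where
\[
\B^0=\B(R_r,R_r,R_r)\cong\E_r,\qquad \B^1=\B(R_{N-r},R_{0|s},R_{N'-r}).
\]
This map is equivariant for the block diagonal quotients of $\E_N$ and $\E_{N'}$, so it takes primitive vectors to primitive vectors.

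\begin{lem}\label{key}
For all $r$, $s$ and $e$, the map $\pi$ is injective on the space of primitive vectors of $\B$ of any given weight.
\end{lem}

We postpone the proof to the end of the section, and first describe $\B^1$. Call a partition \emph{small} if it has at most $N-r$ rows and at most $s$ columns.

\begin{lem}\label{odd}
Under the assumption of Theorem~\ref{filt}, $\B^1$ is the direct sum of the simple bicomodules $L(z)\boxtimes L(z)$, one for each small partition $z$. If $s\ne1$, then $\mu^*(h_z)\neq0$ in $\B^1$ for every small $z$.
\end{lem}

\begin{proof}
For $s=0$ we have $\B^1=\K$. For $s=1$ the tensor spaces of $R_{0|1}$ are the sign modules, so $\B^1_b=\Lambda^b\boxtimes\Lambda^b$.

Now let $N\le e+r-s$, and let $z$ be a small partition of $b$. All its hook lengths are less than $e$. The Schur element of $z$ is, up to a power of $\mathbf q$, the product of the $[h]$ over the hook lengths $h$, so it is a unit of $\Oo$. Hence the central idempotent $c_z$ of $S^z$ lies in $\Hh_{b,\Oo}$, and $c_z\Hh_{b,\Oo}$ is a full matrix algebra \cite[Chapter 7]{GP}.

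In the generic fibre, the common constituents of the tensor spaces of $R_{0|s}$ and $R_{N-r}$ are the $S^z$ with $z$ small. So $1-\sum_zc_z$ annihilates all homomorphisms between these two spaces over $\Oo$. By \ref{lift} it does so over $\K$ as well. By \eqref{comp}, $\B^1_b$ is therefore the sum of its $c_z$-components.

Each of these components is computed over a matrix algebra whose simple module occurs in all three tensor spaces. Thus $\mu^*$ maps the $c_z$-component of $\M_{R_{N-r}R_{N'-r}}$ isomorphically onto that of $\B^1$. This component is simple of highest weight $(z,z)$, and it contains $h_z$ by (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filt}]
For a partition $\lam$, let $\kappa$ consist of its first $r$ rows and $z$ of the remaining rows. Let $\Pi$ be the set of partitions in the statement. It is defined by the condition that $z$ is small. By (F4) and Lemmas~\ref{key} and~\ref{odd}, a nonzero primitive vector of $\B_n$ has weight $(\lam,\lam)$ with $\lam\in\Pi$. Moreover, there is at most one line of primitive vectors of each such weight.

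Let $\lam\in\Pi$. The map $\psi_\lam$ is defined on $\Lambda^{\lam'}W^*\boxtimes\Lambda^{\lam'}U$. We claim that it does not vanish on the highest weight vector. The image of that vector is
\[
\tilde h_\lam=\tilde D_{\lam_1'}\tilde D_{\lam'_2}\cdots,\qquad
\tilde D_k=\Theta_{\eps_k}(\xi^1\cdots\xi^k\ot u_1\cdots u_k).
\]
We have $\pi(D_k)=D_k\ot1$ for $k\le r$, and $\pi(D_k)=D_r\ot D_{k-r}$ for $k>r$. So for $s\ne1$,
\[
\pi(\tilde h_\lam)=\mu^*(h_\kappa)\ot\mu^*(h_z).
\]
The first factor is nonzero because $\mu^*:\E_r\to\B^0$ is the coproduct. The second is nonzero by Lemma~\ref{odd}.

For $s=1$, let $\omega_b$ be the tensor product of the two standard highest weight vectors in $\B^1_b=\Lambda^b\boxtimes\Lambda^b$. Since $Y_b$ acts on the sign module by $[b]!$, we have $\mu^*(D_b)=[b]!\,\omega_b$ in $\B^1$, also over $\Oo$. Dividing over $\Oo$, where all the modules are free, we get $\pi(\tilde D_k)=\mu^*(D_r)\ot\omega_{k-r}$ for $k>r$. At most one column of $\lam$ is longer than $r$, so
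\[
\pi(\tilde h_\lam)=\mu^*(h_\kappa)\ot\omega_{|z|}\neq0.
\]
The claim follows.

Choose a linear order on pairs of partitions of $n$ that refines dominance. For a pair $\gamma$, let $\B_{\le\gamma}$ be the largest subbicomodule of $\B_n$ whose composition factors have highest weights $\le\gamma$. Define $\B_{<\gamma}$ similarly. The socle of $\B_{\le\gamma}/\B_{<\gamma}$ is a sum of copies of $L(\gamma)$. All vectors of weight $\gamma$ in $\B_{\le\gamma}$ are primitive, because $\gamma$ is a maximal weight there.

Hence this quotient vanishes unless $\gamma=(\lam,\lam)$ with $\lam\in\Pi$. In that case it embeds in $\nabla(\lam)\boxtimes\nabla(\lam)$, by (F1). The map $\psi_\lam$ takes values in $\B_{\le\gamma}$, and by the claim it induces a nonzero map to $\nabla(\lam)\boxtimes\nabla(\lam)$. By (F3) the induced map is surjective. This proves all the assertions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
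Write $E=W^*=E_1\oplus E_2$, where $E_1$ is spanned by $\xi^1,\dots,\xi^r$ and $E_2$ by the other basis vectors. For an $\Hh_n$-module $X$ put
\[
F(X)=E^{\ot n}\ot_{\Hh_n}X,\qquad F'(X)=X^*\ot_{\Hh_n}U^{\ot n}.
\]
For a summand $X=M(\alpha|\beta)$ of $V^{\ot n}$ we have $F(X)=\Sy^\alpha E\ot\Lambda^\beta E$. On this space $\pi$ is the projection onto $\Sy^\alpha E_1\ot\Lambda^\beta E_2$. We call $|\beta|$ the \emph{odd degree} of $X$.

An element $f\in\B_n$ is a family of elements $f_X\in F(X)\ot F'(X)$, indexed by these summands, such that
\begin{equation}\label{nat}
(F(g)\ot\id)f_X=(\id\ot F'(g))f_{X'}
\end{equation}
for every homomorphism $g:X\to X'$. Let $f$ be primitive and nonzero. Choose $X=M(\alpha|\beta)$ with $f_X\ne0$ and with odd degree $b$ as small as possible.

By \eqref{nat}, $f_X\in K\ot K'$. Here $K$ is the space of primitive vectors in $F(X)$, of the given weight, that are killed by $F(g)$ for every $g$ from $X$ to a summand of odd degree $b-1$. The space $K'\subset F'(X)$ is defined in the same way with the arrows reversed. The map $\pi$ respects the grading by $(\alpha|\beta)$, so it suffices to show that it is injective on $K$ and on $K'$. Transposition exchanges the two statements, and we treat $K$.

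Let $0\ne y\in K$, and let $y_0$ be the component of $y$ in $\Sy^\alpha E_1\ot\Lambda^\beta E$. We show that $y_0\neq0$ and that $y_0=\pi(y)$.

\emph{Step 1: $y_0\ne0$.} Take a complete flag $(Z_j)$ in $\Lambda^\beta E$ that is stable under the Borel quotient. Let $j$ be least with $y\in\Sy^\alpha E\ot Z_j$. The image of $y$ in $\Sy^\alpha E\ot Z_j/Z_{j-1}$ has the form $y'\ot\zeta$, with $y'$ primitive and nonzero. By (F2), $y'\in\Sy^\alpha E_1$. So $y_0$ has the same nonzero image.

\emph{Step 2: equations for $y_0$.} For $\beta_j>0$, let $\beta^{(j)}$ be $\beta$ with $\beta_j$ lowered by one. Define
\[
\delta_j:\Lambda^\beta E\to E\ot\Lambda^{\beta^{(j)}}E
\]
as follows. Apply the comultiplication $\Lambda^{\beta_j}E\to E\ot\Lambda^{\beta_j-1}E$ to the $j$th factor, and then braid the new factor $E$ to the front. Both operations are given by right multiplication with elements of the Hecke algebra. Thus $\id\ot\delta_j=F(d_j)$ for a homomorphism $d_j:X\to M(\alpha,1|\beta^{(j)})$.

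Let $p:E\to E_1$ be the projection, and put $\bar\delta_j=(p\ot\id)\delta_j$. We claim that
\begin{equation}\label{eqy}
(\id\ot\bar\delta_j)\,y_0=0 .
\end{equation}
Put $a=|\alpha|+1$, and let $V_0\subset V$ be spanned by $x_1,\dots,x_r$. Take any $\Hh_a$-homomorphism $h:M(\alpha,1)\to V_0^{\ot a}$. Composing $d_j$ with the map induced by $h$ gives a map from $X$ into the part of $V^{\ot n}$ of odd degree $b-1$. Hence $F(h)\ot\id$ kills $F(d_j)y$.

Since $F(h)$ preserves weights, $F(h)\ot\id$ also kills the component of $F(d_j)y$ in $(\Sy^\alpha E_1\ot E_1)\ot\Lambda^{\beta^{(j)}}E$. This component is the left side of \eqref{eqy}. But $E_1\cong V_0^*$, so
\[
\Sy^\alpha E_1\ot E_1=\Hom_{\Hh_a}(M(\alpha,1),V_0^{\ot a})^*,
\]
and evaluation at $h$ factors through $F(h)$. The maps $F(h)$ therefore have no common kernel on this space. This proves \eqref{eqy}.

\emph{Step 3: the common kernel of the $\bar\delta_j$ lies in $\Lambda^\beta E_2$.} Let $w$ be in this kernel. Suppose by induction that $w$ involves only vectors of $E_2$ in its first $j-1$ factors, and that $\beta_j>0$.

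Braid a vector $\xi^i$ to the front across $m$ basis vectors of $E_2$, and apply $p$ in the first place. By \eqref{std}, the result is zero if $i>r$. If $i\le r$, it is $v^m$ times the tensor obtained by simply moving $\xi^i$ to the front. So $\bar\delta_jw=0$ means that $w$ is killed by the map
\[
\Lambda^{\beta_j}E\to E_1\ot\Lambda^{\beta_j-1}E
\]
applied to its $j$th factor. This map preserves weights, and the basis monomials of $\Lambda^{\beta_j}E$ have distinct weights. It kills a monomial exactly when that monomial has no index $\le r$. Its kernel is thus $\Lambda^{\beta_j}E_2$, which completes the induction.

By Steps 2 and 3, $y_0\in\Sy^\alpha E_1\ot\Lambda^\beta E_2$. So $\pi(y)=y_0$, which is nonzero by Step 1.
\end{proof}

\section{Invariant Theory}\label{sec3}

\subsection{The fundamental theorems}
We return to general Hecke operators.

\begin{thm}\label{main}
Let $\K$ be any field and $q\ne0,-1$. Let $R$ be a Hecke operator of type $(r|s)$. Let $S,T$ be Hecke operators with trivial source, and let $N$ be the smaller of their ranks. Assume one of the following:
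\[
\text{\rm(a) } s=0;\qquad
\text{\rm(b) } s=1\text{ and }e>r+1;\qquad
\text{\rm(c) } N\le e+r-s .
\]
Then:
\begin{enumerate}
\item the algebra of coinvariants in $\M_{TR}\ot\M_{RS}$ equals $\Img\mu^*$;
\item the kernel of $\mu^*$ equals $I_{r,s}$. In particular,
\[
\dim\B_n=\sum_{\lam\vdash n,\ \lam\in\Gamma_{r,s}}k_\lam l_\lam .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Fix $n$. If $N\le r$, then $U^{\ot n}\prec V^{\ot n}$ or $W^{\ot n}\prec V^{\ot n}$. So \eqref{comp} is bijective and there is nothing to prove.

Otherwise, by Lemma~\ref{red} and transposition, we may assume that $R=R_{r|s}$, $T=R_N$ and $S=R_{N'}$ with $N'\ge\max(N,n)$. An infinite $N$ is first replaced by $\max(n,r)$, which preserves the hypothesis.

Theorem~\ref{filt} now applies. It gives the stated dimension of $\B_n$. Given the first assertion, the second follows from this and \eqref{incl}.

For the first assertion it is enough, by Theorem~\ref{filt} and \ref{div}, to show that $\eps_k$ is in the image of $\Hh_k$ for $k\le N$. For $s\ne1$ this is the definition of $\eps_k$. For $s=1$ under (c), we have $k-r<e$, so $[k-r]!$ is invertible. Case (b) is the next lemma.
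\end{proof}

\begin{lem}\label{sign}
Let $R=R_{r|1}$ and $e>r+1$. Then $\eps_k$ lies in the image of $\Hh_k$ for every $k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k\le r$ being clear. Write $Y_k=Y'\,Y_{k-1}$ with $Y'\in\Hh_{k,\Oo}$. For $k>r$ this gives
\[
[k-r]\,\eps_k=Y'(\eps_{k-1}\ot\id).
\]
So we are done unless $e$ is finite and $k\equiv r\pmod e$. Assume that this is the case. All congruences below are modulo $e$.

We first show that there is only one standard tableau with $k$ boxes and shape in $\Gamma_{r,1}$ in which the $i$th box has content $\equiv1-i$ for all $i$, namely the single column.

Suppose that such a tableau leaves the first column after $m$ boxes. The next box is $(1,2)$, of content $1$. So $m\equiv-1$, and $m\ge e-1\ge r+1$. Suppose that the shape $(2^j,1^{m-j})$ has been reached, where $1\le j\le r$. The next content must be $\equiv1-j$. The addable boxes are $(1,3)$, $(j+1,2)$ and $(m+1,1)$, with contents $2$, $1-j$ and $-m\equiv1$. Since $0<j<j+1<e$, only $(j+1,2)$ is possible.

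Now $k-m$ is positive and $k-m\equiv r+1$, so $k\ge m+r+1$. The tableau therefore contains the box $(r+1,2)$, and its shape is not in $\Gamma_{r,1}$. This is a contradiction.

For an integer $c$ put $(c)=(\mathbf q^c-1)/(\mathbf q-1)\in\Oo$. The difference $(c)-(c')$ is a unit when $c\not\equiv c'$. Let $L_1,\dots,L_k\in\Hh_{k,\Oo}$ be the Jucys--Murphy elements. In the generic fibre, $S^\lam$ has a basis indexed by standard tableaux. On a basis vector, $L_i$ acts by $(c)$, where $c$ is the content of the $i$th box \cite[Chapter 3]{Ma}. Put
\[
\eta=\prod_{i=1}^k\ \prod_{\substack{|c|<k\\ c\not\equiv1-i}}
\frac{L_i-(c)}{(1-i)-(c)}\ \in\Hh_{k,\Oo}.
\]
This element acts as $1$ on the sign module. By the statement on tableaux, it acts as zero on every other $S^\lam$ with $\lam\in\Gamma_{r,1}$. Hence $\eta$ and $Y_k/[k]!$ agree on the generic fibre of $V^{\ot k}$. It follows that
\[
\eps_k=[k][k-1]\cdots[k-r+1]\,\eta
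\]
as operators on $V^{\ot k}$ over $\Oo$, and therefore over $\K$.
\end{proof}

\subsection{Necessity of the hypotheses}
For $s=1$ the conditions of Theorem~\ref{main} are the best possible. For $s=0$ we can say exactly when the condition of trivial source may be relaxed.

\begin{pro}\label{sharp}
\begin{enumerate}
\item Let $R$ be of type $(r|1)$, and let $T=R_N$, $S=R_{N'}$ with $N\le N'$. Then $\Img\mu^*=\B$ if and only if $e>r+1$ or $N<e+r$.
\item Let $R$ be of type $(r|0)$. The conclusions of Theorem~\ref{main} hold for all $S,T$ with one-dimensional source if and only if $e>r$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that $R$ is standard.

(1) Sufficiency is Theorem~\ref{main}. For necessity we follow the argument of \cite{CEKO}. Let $e\le r+1$ and $n=e+r\le N$. Since $n<2(r+1)$, every partition of $n$ lies in $\Gamma_{r,1}$. Theorem~\ref{filt} and \eqref{multi} give $\dim\C_n=n!$. But the nonzero element $Y_n$ acts on $V^{\ot n}$ as $[e]!\,\eps_n=0$. So the image of $\Hh_n$ is smaller than $\C_n$, and $\Img\mu^*\ne\B$.

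(2) Let $e>r$. By additivity we may put single modules $M(\alpha|\beta)$ in place of $U^{\ot n}$ and $W^{\ot n}$. Suppose that one of them has some $\beta_j>r$. Then it has no nonzero homomorphism to or from $V^{\ot n}$, either over $\K$ or generically. The corresponding part of $\B$ is zero, and $I_{r,0}$ is the whole corresponding part of $\M_{TS}$. Otherwise all $[\beta_j]!$ are invertible. Both modules are then summands of modules with $\beta$ empty, and the proof of Theorem~\ref{main}(a) applies.

Let $e\le r$, and take $S=T=R_{0|1}$. Then $\M_{TS}=\K[m]$, and $\mu^*(m^e)$ lies in $\Lambda^eV\ot\Lambda^eV^*$. Over $\Oo$ it equals $[e]!\sum_Ix_I\ot x^I$, where $I$ runs through the increasing sequences of length $e$. By \ref{lift}, the sum $\sum_Ix_I\ot x^I$ reduces to a coinvariant, which is nonzero since $e\le r$. But $\mu^*(m^e)=0$ over $\K$.
\end{proof}

In particular, whenever $e$ is finite, the theorem of \cite{H} fails for some triple of standard operators.

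\section{Example: The General Linear Supergroups}\label{sec4}

Let $q=1$ and let $\K$ have characteristic $p>2$, so that $e=p$. Let $V=\K^{m|1}$ be the natural module of the supergroup $GL(m|1)$. The super flip is $R_{m|1}$, and $\End_{GL(m|1)}(V^{\ot n})$ is the double centralizer $\C_n$ of the symmetric group $\mathfrak S_n$ \cite[Section 5]{CEKO}. For $k>m$ the operator $\eps_k$ is the reduction modulo $p$ of the integral operator
\[
\frac1{(k-m)!}\sum_{w\in\mathfrak S_k}\operatorname{sgn}(w)\,w .
\]
Let $d_\lam$ be the number of standard tableaux of shape $\lam$. Applying \eqref{multi} to Theorems~\ref{filt} and~\ref{main} and to Proposition~\ref{sharp}, we obtain the following.

\begin{cor}\label{super}
\begin{enumerate}
\item The algebra $\End_{GL(m|1)}(V^{\ot n})$ has dimension
\[
\sum_{\lam\vdash n,\ \lam_{m+1}\le1}d_\lam^2,
\]
as in characteristic zero.
\item It is spanned by the operators $w(\eps_k\ot\id)w'$ with $k\le n$ and $w,w'\in\mathfrak S_n$.
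\item The map $\K\mathfrak S_n\to\End_{GL(m|1)}(V^{\ot n})$ is surjective for all $n$ if and only if $p>m+1$.
\end{enumerate}
\end{cor}

The necessity in (3) is \cite[Theorem B]{CEKO}, and the sufficiency answers the question raised there for these supergroups. Parts (1) and (2) carry out, for $GL(m|1)$, the two-step programme proposed in the introduction of that paper. For $m=2$, $p=3$ and $n=5$ they give dimension $120$ and the extra operator $\frac16\sum\operatorname{sgn}(w)w$, in agreement with \cite[Theorem E]{CEKO}. Twisting by the sign character gives the corresponding statements for $GL(1|m)$.

The same three statements hold for the Hecke algebra acting through $R_{m|1}$, over any field and for any $q\neq-1$. One replaces $p$ by $e$, the permutations by the $T_w$, and the endomorphism algebra by $\C_n$.

\medskip
\noindent\emph{Remark.} For $s\ge2$, the bound on the rank in Theorem~\ref{main} is needed in Lemma~\ref{odd}, where it makes $\B^1$ semisimple. We do not know whether it can be replaced by $e>r+s$. We have also not determined generators of the ideal $\Ker\mu^*=I_{r,s}$ at roots of unity, nor treated operators $S,T$ without trivial source when $r,s\ge1$.

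\end{document}
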